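# Chain rule symmetry for singular SPDEs via leading terms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruned and Dotsenko proved that, in the full subcritical regime and in high dimension, the counter-terms of the geometric stochastic heat equation that respect the chain rule are spanned by iterated covariant derivatives. They also identified the underlying operad with that of Lie-admissible algebras. Their proof rests on operadic twisting, a spectral sequence and Koszul duality. We prove these results using the Leibniz rule and linear algebra. The part of an invariant with the fewest Christoffel symbols is unchanged by $\Gamma\mapsto\Gamma-D^2Y$. This forces it to be the leading term of a combination of covariant derivatives, which can then be subtracted. Counting the possible leading terms gives both the Lie-admissible operad and the dimension formula.

## 1 Introduction

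### 1.1 Context and results: the SPDE side

The Stratonovich solution of a stochastic differential equation inherits the chain rule from its smooth approximations. For a singular SPDE, the approximations converge only after counter-terms have been added, and they keep the chain rule only if these counter-terms transform as vector fields. We consider this question for

$$\partial_tu=\partial_x^2u+\Gamma(u)(\partial_xu,\partial_xu)+K(u)\partial_xu+h(u)+\sum_{j=1}^m\sigma_j(u)\,\xi_j,\qquad u:\mathbb R_+\times\mathbb T\to\mathbb R^d.\tag{1.1}$$

The coefficients are smooth, $\Gamma$ is symmetric and is viewed as a torsion-free connection, and the noises $\xi_j$ are independent and identically distributed.

Regularity Structures [Ha, BHZ, CH, BCCH] provide counter-terms $\Upsilon_{\Gamma,\sigma}[\tau]$ indexed by a space $\mathcal S$ of trees with at most $n$ noise vertices. One has $\mathcal S=\mathcal S^g_n$ for Gaussian noises and $\mathcal S=\mathcal S^c_n$ for noises described by cumulants. Let $\mathcal S_{\rm geo}$ be the subspace of counter-terms that transform as vector fields, and let $\langle\mathfrak V\rangle\subset\mathcal S$ be the span of the iterated covariant derivatives. Precise definitions are in Section 2.

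For space-time white noise, these two spaces were shown to coincide in [BGHZ]. The general case is the main theorem of Bruned and Dotsenko [BD], which we reprove with explicit bounds on $d$ and $m$.

**Theorem 1.1.** *Let $n\ge2$ and let $\mathcal S$ be $\mathcal S_n^g$ or $\mathcal S_n^c$. If $d\ge 2n-1$ and $m\ge\lfloor n/2\rfloor$, then $\mathcal S_{\rm geo}=\langle\mathfrak V\rangle$. The dimension of this space is given by the generating function formulae (3.6) and (3.7).*

Combined with the general solution theory, this gives [BD, Thm 1.1].

**Theorem 1.2.** *For subcritical noises as in Section 4, there are $V_\varepsilon\in\langle\mathfrak V\rangle$ with the following property, for all $d,m$ and all $u_0\in C^r(\mathbb T)$, $r>0$. Replace $\xi_j$ in (1.1) by its mollification $\xi_j^\varepsilon$, and $h$ by $h+\Upsilon_{\Gamma,\sigma}[V_\varepsilon]$. The resulting equations obey the chain rule. Their solutions converge in probability, locally in time, to the BPHZ solution of (1.1) with a shifted drift $h$.*

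### 1.2 Context and methods: the algebraic side

Behind Theorem 1.1 is a statement about trees whose noise vertices carry distinct labels. It concerns a linear map $\hat\Phi_{\rm geo}$ that records the effect of an infinitesimal change of coordinates, and it is [BD, Thm 1.3].

**Theorem 1.3.** *The kernel of $\hat\Phi_{\rm geo}$ is spanned by iterated covariant derivatives. Sending the product $ab$ to $\nabla_ab$ gives an isomorphism of operads $\mathrm{LieAdm}\cong\ker\hat\Phi_{\rm geo}$.*

The proof in [BD] first identifies the trees with a coproduct of operads by Koszul duality. It then places $\hat\Phi_{\rm geo}$ in a chain complex, and reduces the homology by a spectral sequence to a theorem of Dotsenko and Khoroshkin on the twisted pre-Lie operad [DK]. An elementary treatment exists for the scalar equation [BB], but the recent notes [Br] still rely on the homological argument for trees.

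Our proof has three steps. The *leading term* of a combination of trees is its part with the fewest Christoffel symbols.

1. The leading term of an invariant is *balanced*: certain sums of its coefficients vanish.
2. Every balanced element is the leading term of a combination of covariant derivatives.
3. There are at least as many independent balanced elements as independent Lie-admissible monomials.

The idea behind the first two steps comes from the classical reduction theorems for natural operators [Sch]. The closest earlier work is that of Janyška and Markl [JM], building on [Ma]. Our balancing condition at a single vertex defines their module $\mathcal K(n)$, which they generate by the leading term of the covariant derivatives of the curvature. The bound $2n-1$ also appears there. They allow traces, and they use normal coordinates and graph complexes.

Here a first-order expansion replaces both of those tools, and the argument stays within trees. Step 3 then yields the Lie-admissible operad, which does not appear in [JM]. The polynomial test data of Lemma 3.1 adapt the usual proof that elementary differentials are independent [Bu].

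### 1.3 Outline and scope

Section 2 contains the definitions. Sections 3.1–3.4 prove Theorem 1.3, and Sections 3.5–3.6 prove Theorem 1.1. Neither proof uses a result from the papers discussed above. Section 4 deduces Theorem 1.2 from the same analytic theory that [BD] takes as input.

We do not reprove the vanishing of higher homology in [BD], which is an intermediate step there and is not needed here. Nor do we revisit their application to quasi-linear equations.

## 2 Background from SPDEs

### 2.1 Christoffel trees

Let $I$ be a set with $n\ge1$ elements. Following [BD], a *Christoffel tree* on $I$ is a non-planar rooted tree with white and black vertices, subject to two conditions:

- the white vertices are labelled bijectively by $I$;
- each black vertex has at least two children, and exactly two of the edges to its children are *thick*.

All other edges are *thin*. Every leaf is white, so there are at most $n-1$ black vertices.

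Let $\mathcal T(I)$ be the real vector space with these trees as a basis. Let $\mathcal T_p(I)$ be the span of those with $p$ black vertices. We write $\mathcal T(n)$ when $I=\{1,\dots,n\}$.

We write $x_i(a_1,\dots,a_k)$ for the tree with white root $i$ and branches $a_1,\dots,a_k$. We write $g(b,c;a_1,\dots,a_k)$ for the tree with black root, thick branches $b,c$ and thin branches $a_1,\dots,a_k$. For $k=0$ these become $x_i$ and $g(b,c)$. All operations are multilinear and take arguments with disjoint label sets.

Given $\Gamma$ and vector fields $X=(X_i)_{i\in I}$ on $\mathbb R^d$, define the vector field $\Upsilon[\tau]=\Upsilon_{\Gamma,X}[\tau]$ recursively by

$$\begin{aligned}\Upsilon[x_i(a_1,\dots,a_k)]&=D^kX_i(\Upsilon[a_1],\dots,\Upsilon[a_k]),\\ \Upsilon[g(b,c;a_1,\dots,a_k)]&=\big(D^k\Gamma(\Upsilon[a_1],\dots,\Upsilon[a_k])\big)(\Upsilon[b],\Upsilon[c]).\end{aligned}$$

A black vertex in [BGHZ, BD] is twice ours. This rescales the basis and affects no statement.

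Let $a\triangleright b$ be the sum of all ways to attach $a$ to a vertex of $b$ by a thin edge. By the Leibniz rule, $\Upsilon[a\triangleright b]$ is the derivative of $\Upsilon[b]$ along $\Upsilon[a]$. The expression

$$a\triangleright(b\triangleright c)-(a\triangleright b)\triangleright c\tag{2.1}$$

is the sum of all ways to attach both $a$ and $b$ to vertices of $c$. It is therefore symmetric in $a$ and $b$, which implies that $[a,b]=a\triangleright b-b\triangleright a$ is a Lie bracket.

The covariant derivative of trees is

$$\nabla_ab=a\triangleright b+g(a,b).$$

Let $\mathcal C(I)\subset\mathcal T(I)$ be the span of the iterated covariant derivatives in which each $x_i$ occurs once.

### 2.2 Changes of coordinates

A diffeomorphism $\varphi$ of $\mathbb R^d$ acts on vector fields and connections by

$$(\varphi\cdot X)\circ\varphi=D\varphi\,X,\qquad \big((\varphi\cdot\Gamma)\circ\varphi\big)(D\varphi\,v,D\varphi\,w)=D\varphi\,\Gamma(v,w)-D^2\varphi(v,w).\tag{2.2}$$

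We call $\tau\in\mathcal T(I)$ *geometric in dimension $d$* if

$$\varphi\cdot\Upsilon_{\Gamma,X}[\tau]=\Upsilon_{\varphi\cdot\Gamma,\varphi\cdot X}[\tau]\tag{2.3}$$

for all $\Gamma$, all $X$ and all $\varphi$ homotopic to the identity. Covariant differentiation does not depend on coordinates, so elements of $\mathcal C(I)$ satisfy (2.3) for every $d$ and every $\varphi$.

The infinitesimal version of (2.3), introduced in [BGHZ, Sec. 6.1], uses one additional white vertex $y$. For a tree $T$, let $\phi_{\rm geo}(T)$ be the sum over its vertices $v$ of the result of replacing $v$ according to

$$\begin{aligned}x_i&\mapsto y(x_i)-x_i(y),\\ g(b,c)&\mapsto y(g(b,c))-g(b,c;y)-g(y(b),c)-g(b,y(c))-y(b,c).\end{aligned}\tag{2.4}$$

Here $b,c$ are the thick branches at $v$. The thin branches at $v$ are reattached in all possible ways to the one or two vertices that replace $v$. Set

$$\hat\Phi_{\rm geo}(\tau)=\phi_{\rm geo}(\tau)-[\tau,y].$$

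**Lemma 2.1.** *One has $\mathcal C(I)\subset\ker\hat\Phi_{\rm geo}$.*

*Proof.* Write $\hat\Phi=\hat\Phi_{\rm geo}$. Clearly $\hat\Phi x_i=0$. The reattachment rule makes $\phi_{\rm geo}$ a derivation of $\triangleright$. The symmetry of (2.1) gives $[a,y]\triangleright b+a\triangleright[b,y]-[a\triangleright b,y]=y(a,b)$. Hence

$$\hat\Phi(a\triangleright b)=\hat\Phi a\triangleright b+a\triangleright\hat\Phi b+y(a,b).$$

Similarly, (2.4) and the identity $y\triangleright g(a,b)=g(a,b;y)+g(y\triangleright a,b)+g(a,y\triangleright b)$ give

$$\hat\Phi\,g(a,b)=g(\hat\Phi a,b)+g(a,\hat\Phi b)-y(a,b).$$

Adding the two equations shows that $\hat\Phi$ is a derivation of $\nabla$. ∎

### 2.3 Gaussian noises and cumulants

In a counter-term, the white vertices are unlabelled but are grouped into blocks, according to Wick's formula or the cumulant expansion.

For an integer partition $\lambda$, fix a set partition $\pi_\lambda$ of $\{1,\dots,|\lambda|\}$ with block sizes $\lambda$. Let $H_\lambda$ be its stabiliser in the symmetric group $\Sigma_{|\lambda|}$. Forgetting the labels while keeping the blocks is the quotient map

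$$q_\lambda:\mathcal T(|\lambda|)\to\mathcal S_\lambda:=\mathcal T(|\lambda|)_{H_\lambda}$$

onto the coinvariants. By averaging, $q_\lambda$ restricts to an isomorphism on the invariants $\mathcal T(|\lambda|)^{H_\lambda}$. For $\sigma=(\sigma_1,\dots,\sigma_m)$, put

$$\Upsilon_{\Gamma,\sigma}[q_\lambda\tau]=\sum_j\Upsilon_{\Gamma,(\sigma_{j(1)},\dots,\sigma_{j(|\lambda|)})}[\tau].\tag{2.5}$$

The sum runs over the maps $j:\{1,\dots,|\lambda|\}\to\{1,\dots,m\}$ that are constant on the blocks of $\pi_\lambda$.

The space $\mathcal S_n^g$ is the direct sum of the $\mathcal S_\lambda$ with $0<|\lambda|\le n$ and all parts equal to $2$. The space $\mathcal S^c_n$ is defined in the same way with all parts at least $2$. In either case,

$$\langle\mathfrak V\rangle=\bigoplus_\lambda q_\lambda\,\mathcal C(|\lambda|),$$

and $\mathcal S_{\rm geo}$ is defined by (2.3) with $\sigma$ in place of $X$, for the given $d$ and $m$. The inclusion $\langle\mathfrak V\rangle\subset\mathcal S_{\rm geo}$ holds for all $d$ and $m$.

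## 3 Chain rule symmetry

### 3.1 Shapes and test data

The *shape* of a Christoffel tree is obtained by forgetting which edges are thick. Shapes are also known as rooted Greg trees, see [La]. They have no non-trivial automorphisms, because every branch contains a label.

For a black vertex $v$ of a shape $G$, let $P_v$ be the set of unordered pairs of children of $v$. A tree of shape $G$ is a choice of one element from each $P_v$. Thus

$$\mathcal T(I)=\bigoplus_G\ \bigotimes_{v\text{ black}}\mathbb R^{P_v}.$$

We write $\tau_G$ for the component of $\tau$ of shape $G$.

Let $s_v:\mathbb R^{P_v}\to\mathbb R$ be the sum of the coordinates, acting on the factor indexed by $v$. Call $\tau$ *balanced* if $s_v\tau_G=0$ for all $G$ and $v$. The balanced elements form the space

$$\mathcal N(I)=\bigoplus_G\ \bigotimes_{v\text{ black}}\ker s_v.\tag{3.1}$$

Now fix a shape $G$ with root $o$, and let $d\ge2n-1$. Identify the vertices of $G$ with some of the indices $1,\dots,d$, and put

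$$M_v(u)=\prod_{w\text{ child of }v}u^w.$$

Given functions $\gamma_v:P_v\to\mathbb R$, define *test data* by

$$X_i=M_i\,e_i,\qquad\Gamma^v_{ww'}=\gamma_v(\{w,w'\})\,\partial_w\partial_{w'}M_v\quad\text{for $v$ black and }\{w,w'\}\in P_v.$$

All other components of $\Gamma$ are zero.

**Lemma 3.1.** *For these data and every $\tau\in\mathcal T(I)$,*

$$\Upsilon_{\Gamma,X}[\tau]^o(0)=\Big\langle\tau_G,\ \bigotimes_v\gamma_v\Big\rangle.$$

*In particular, if $\Upsilon_{\Gamma,X}[\tau]=0$ for all $\Gamma$ and $X$, then $\tau=0$.*

*Proof.* For a tree $T$, the left-hand side is a sum over the ways to assign an index $\beta(z)$ to each vertex $z$ of $T$, with the root receiving $o$.

A term can be non-zero only if $\beta$ takes values in the vertices of $G$ and preserves colours and labels. The factor at a vertex $z$ with children $z_1,\dots,z_k$ is then

$$\partial_{\beta(z_1)}\cdots\partial_{\beta(z_k)}M_{\beta(z)}(0),$$

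multiplied, if $z$ is black, by the value of $\gamma_{\beta(z)}$ on the image of the thick pair. This derivative is $1$ if $\beta$ maps the children of $z$ bijectively onto those of $\beta(z)$, and $0$ otherwise.

So $\beta$ must be an isomorphism from the shape of $T$ onto $G$. There is at most one such isomorphism, and it contributes the stated product. ∎

Consequently, identities between trees can be checked on vector fields.

### 3.2 Leading terms of invariants

Write a non-zero $\tau\in\mathcal T(I)$ as $\tau_p+\tau_{p+1}+\cdots$, with $\tau_k\in\mathcal T_k(I)$ and $\tau_p\neq0$. We call $\tau_p$ its *leading term*.

**Lemma 3.2.** *If $\tau$ is geometric in some dimension $d\ge2n-1$, or if $\hat\Phi_{\rm geo}\tau=0$, then its leading term is balanced.*

*Proof.* Suppose first that $\tau$ is geometric. Let $Y$ be a compactly supported vector field. For small $t$, the map $\varphi_t=\mathrm{id}+tY$ is a diffeomorphism. By (2.2),

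$$\varphi_t\cdot X=X+O(t),\qquad\varphi_t\cdot(t\Gamma)=t\big(\Gamma-D^2Y+O(t)\big),$$

locally uniformly together with all derivatives. Apply (2.3) to $\varphi_t$ and the data $(t\Gamma,X)$, divide by $t^p$, and let $t\to0$. This gives

$$\Upsilon_{\Gamma,X}[\tau_p]=\Upsilon_{\Gamma-D^2Y,X}[\tau_p].\tag{3.2}$$

Take the test data of a shape $G$, fix a black vertex $v$, and let $Y=M_ve_v$ near $0$. Near $0$, subtracting $D^2Y$ from $\Gamma$ amounts to replacing $\gamma_v$ by $\gamma_v-1$. By Lemma 3.1, equation (3.2) becomes

$$\Big\langle s_v(\tau_p)_G,\ \bigotimes_{w\ne v}\gamma_w\Big\rangle=0.$$

The $\gamma_w$ are arbitrary, so $s_v(\tau_p)_G=0$.

Suppose next that $\hat\Phi_{\rm geo}\tau=0$. Every term of $\hat\Phi_{\rm geo}$ preserves the number of black vertices, except the last term of (2.4). That term renames a black vertex $y$ and forgets its thick pair. Hence the component of $\hat\Phi_{\rm geo}\tau$ with $p-1$ black vertices is

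$$-\sum_{G,v}s_v(\tau_p)_G,$$

where each summand has the shape obtained from $G$ by renaming $v$ as $y$. This new shape determines both $G$ and $v$, so every summand vanishes. ∎

### 3.3 Leading terms of covariant derivatives

Say that $a\in\mathcal T_p(I)$ *lifts* if $a+a'\in\mathcal C(I)$ for some $a'\in\bigoplus_{k>p}\mathcal T_k(I)$. For each $p$, the elements that lift form a subspace.

**Lemma 3.3.** *Every balanced element of $\mathcal T_p(I)$ lifts.*

*Proof.* Each $x_i$ lifts. Suppose that $a,b,c$ lift, and substitute their lifts into $\nabla_ab=a\triangleright b+g(a,b)$ and into the coordinate formula for the curvature,

$$\nabla_a\nabla_bc-\nabla_b\nabla_ac-\nabla_{\nabla_ab-\nabla_ba}c=g(b,c;a)-g(a,c;b)+g(a,g(b,c))-g(b,g(a,c)).$$

Keeping the terms with the fewest black vertices, we see that $a\triangleright b$ and $g(b,c;a)-g(a,c;b)$ lift.

Now let $Q_k(a_1,\dots,a_k)$ denote either of the two families of operations

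$$\begin{aligned}&x_i(a_1,\dots,a_k),&&k\ge0,\\ &g(a_2,a_3;a_1,a_4,\dots,a_k)-g(a_1,a_3;a_2,a_4,\dots,a_k),&&k\ge3.\end{aligned}$$

A tree is attached either at the root or inside a branch. So in both families

$$Q_{k+1}(a_1,\dots,a_k,a)=a\triangleright Q_k(a_1,\dots,a_k)-\sum_{j=1}^kQ_k(a_1,\dots,a\triangleright a_j,\dots,a_k).$$

By induction on $k$, each $Q_k$ sends elements that lift to an element that lifts.

Finally, any two pairs in $P_v$ are connected by changing one element at a time. Hence $\ker s_v$ is spanned by differences of two pairs that share one element. A tensor product of such differences over the black vertices of a shape is obtained by applying one operation $Q_k$ at each vertex, from the leaves to the root. It therefore lifts, and these tensors span (3.1). ∎

**Proposition 3.4.** *For $d\ge2n-1$, the geometric elements of $\mathcal T(n)$ and the kernel of $\hat\Phi_{\rm geo}$ both coincide with $\mathcal C(n)$. Moreover, $\mathcal C(n)\cong\mathcal N(n)$ as $\Sigma_n$-modules.*

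*Proof.* Both spaces contain $\mathcal C(n)$. Let $\tau\ne0$ belong to one of them. By Lemmas 3.2 and 3.3, some element of $\mathcal C(n)$ has the same leading term as $\tau$. Subtracting it leaves an element of the same space whose trees all have more black vertices. After at most $n$ such steps nothing is left, so $\tau\in\mathcal C(n)$.

The same two lemmas show that $\mathcal N(n)$ is the associated graded space of $\mathcal C(n)$, filtered by the number of black vertices. This filtration is $\Sigma_n$-stable, so it splits by Maschke's theorem. ∎

### 3.4 The operad of Lie-admissible algebras

An algebra is *Lie-admissible* if the commutator of its product satisfies the Jacobi identity. Let $\mathrm{LieAdm}(n)$ be the multilinear part of the free such algebra on $x_1,\dots,x_n$. Since $\nabla_ab-\nabla_ba=[a,b]$ is a Lie bracket, the rule $ab\mapsto\nabla_ab$ defines surjections

$$\iota:\mathrm{LieAdm}(n)\to\mathcal C(n).$$

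The operadic composition $a\circ_ib$ of trees replaces the vertex $i$ of $a$ by $b$, and reattaches the branches at $i$ to the vertices of $b$ in all possible ways. By the Leibniz rule, $\Upsilon$ turns this into the substitution of $\Upsilon[b]$ for $X_i$. By Lemma 3.1, the operad axioms therefore hold and $\iota$ is a morphism of operads.

*Proof of Theorem 1.3.* In view of Proposition 3.4, it remains to prove that $\dim\mathrm{LieAdm}(n)\le\dim\mathcal N(n)$. Let $A(t)$ and $N(t)$ be the exponential generating functions of these two sequences.

A black vertex with $k$ children contributes a factor of dimension $\binom k2-1$ to (3.1). Removing the root of a shape thus gives

$$N=te^N+\sum_{k\ge2}\Big(\binom k2-1\Big)\frac{N^k}{k!}=\Big(t+\frac{N^2}2\Big)e^N-(e^N-1-N),$$

that is,

$$N=-\log\big(1-t-N^2/2\big).\tag{3.3}$$

In a Lie-admissible algebra, split the product into its commutator and the commutative product $a\bullet b=ab+ba$, as in [MR]. Every monomial in these two operations is an iterated commutator of some number $k\ge1$ of factors, each of which is a generator or has the form $a\bullet b$.

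The dimensions of the spaces of such factors are bounded by the series $t+A^2/2$. By the Jacobi identity, the iterated commutators of $k$ given factors are spanned by the $(k-1)!$ left-normed ones that start with a fixed factor. Hence, coefficient by coefficient,

$$A\ \le\ \sum_{k\ge1}\frac{(k-1)!}{k!}\Big(t+\frac{A^2}2\Big)^k=-\log\big(1-t-A^2/2\big).\tag{3.4}$$

The coefficient of $t^n$ on the right is a polynomial, with non-negative coefficients, in the coefficients of $A$ of order less than $n$. Comparing (3.3) with (3.4) gives $A\le N$ by induction. So the surjection $\iota$ is an isomorphism. ∎

The maps $\iota$ and $\hat\Phi_{\rm geo}$ are defined over $\mathbb Q$, so Theorem 1.3 holds over every field of characteristic zero.

For example, $\mathcal N(3)$ is spanned by the nine trees without black vertices and by two independent leading terms of the curvature. This gives $\dim\mathrm{LieAdm}(3)=11$.

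### 3.5 The full subcritical regime and cumulants

**Proposition 3.5.** *Under the assumptions of Theorem 1.1,*

$$\mathcal S_{\rm geo}=\langle\mathfrak V\rangle\cong\bigoplus_\lambda\mathrm{LieAdm}(|\lambda|)^{H_\lambda}.\tag{3.5}$$

*Proof.* Let $\tau=\sum_\mu q_\mu\tau_\mu$ be a non-zero element of $\mathcal S_{\rm geo}$, with each $\tau_\mu$ invariant under $H_\mu$. Among the partitions with $\tau_\lambda\ne0$, choose one with the largest number $\ell$ of parts. Let $B_1,\dots,B_\ell$ be the blocks of $\pi_\lambda$, and put $k=|\lambda|$.

Since $\ell\le\lfloor n/2\rfloor\le m$, we may take

$$\sigma_j=\sum_{i\in B_j}t_iX_i\quad(j\le\ell),\qquad\sigma_j=0\quad(j>\ell),$$

with arbitrary vector fields $X_i$ and real parameters $t_i$.

By (2.5), the coefficient of $t_1\cdots t_k$ in $\Upsilon_{\Gamma,\sigma}[q_\mu\tau_\mu]$ vanishes unless $|\mu|=k$. In that case it equals

$$\sum_\rho\Upsilon_{\Gamma,(X_{\rho(1)},\dots,X_{\rho(k)})}[\tau_\mu],$$

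summed over the permutations $\rho$ that map each block of $\pi_\mu$ into a block of $\pi_\lambda$. If $\tau_\mu\neq0$, then $\pi_\mu$ has at most $\ell$ blocks, and this condition forces $\mu=\lambda$ and $\rho\in H_\lambda$.

The coefficient of $t_1\cdots t_k$ in $\Upsilon_{\Gamma,\sigma}[\tau]$ is therefore $|H_\lambda|\,\Upsilon_{\Gamma,X}[\tau_\lambda]$. Diffeomorphisms act linearly on vector fields, so taking this coefficient in (2.3) shows that $\tau_\lambda$ is geometric. By Proposition 3.4, $\tau_\lambda\in\mathcal C(k)$. Subtracting $q_\lambda\tau_\lambda$ and repeating gives $\tau\in\langle\mathfrak V\rangle$.

Finally, $q_\lambda\mathcal C(|\lambda|)\cong\mathcal C(|\lambda|)^{H_\lambda}$ by averaging, and Theorem 1.3 gives (3.5). ∎

### 3.6 Dimension counting

We use the power sums $p_k$, the complete symmetric functions $h_k$ and plethysm $f[F]$, as in [Mac]. Let $F$ be the sum over $n\ge1$ of the Frobenius characteristics of $\mathrm{LieAdm}(n)\cong\mathcal N(n)$.

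At a black vertex with $k$ children, $\ker s_v$ has characteristic $h_2h_{k-2}-h_k$. Removing the root, as we did for (3.3), gives

$$F=p_1\sum_{k\ge0}h_k[F]+\sum_{k\ge2}(h_2h_{k-2}-h_k)[F].$$

Since $\sum_{k\ge0} h_k=\exp\sum_{k\ge1} p_k/k$, this simplifies to

$$\sum_{k\ge1}\frac{p_k[F]}k=-\log\big(1-p_1-h_2[F]\big),\tag{3.6}$$

which determines $F$ degree by degree.

If $\lambda$ has $n_j$ parts equal to $j$, the permutation module on $\Sigma_{|\lambda|}/H_\lambda$ has characteristic $\prod_jh_{n_j}[h_j]$. Frobenius reciprocity and (3.5) then give

$$\dim\mathcal S_{\rm geo}=\sum_\lambda\Big\langle F,\ \prod_jh_{n_j}[h_j]\Big\rangle,\tag{3.7}$$

where $\lambda$ runs over the partitions occurring in $\mathcal S$. This completes the proof of Theorem 1.1. ∎

As a check, (3.6) gives

$$F=p_1+p_1^2+\Big(\tfrac{11}6p_1^3+\tfrac12p_1p_2-\tfrac13p_3\Big)+\Big(\tfrac{101}{24}p_1^4+\tfrac54p_1^2p_2+\tfrac18p_2^2-\tfrac13p_1p_3-\tfrac14p_4\Big)+\cdots.$$

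The partition $(2)$ contributes $1$, and $(2,2)$ contributes $\frac18(101+2\cdot5+3\cdot1-2)=14$. We recover the dimension $15$ found in [BGHZ] for space-time white noise.

## 4 The renormalised equation

Let the $\xi_j$ be independent, identically distributed, centred and stationary, with subcritical regularity, and satisfying the assumptions of [CH]. We take their law and the mollifier to be invariant under $x\mapsto-x$. This is the symmetry used in [BGHZ, BD] to discard counter-terms that are odd in $\partial_xu$.

We quote the general solution theory, including its continuous dependence on the coefficients. Coefficients converge locally uniformly with all derivatives. Solutions converge in probability, in the space of Hölder-valued paths with possible blow-up.

**Theorem 4.1** ([Ha, BHZ, CH, BCCH]; see [BGHZ, Sec. 2] for the reduction to trees). *There are $n$ and elements $C_\varepsilon$ of $\mathcal S=\mathcal S_n^g$ or $\mathcal S^c_n$, independent of $d$, $m$ and the coefficients, with the following property. Let $u_0\in C^r(\mathbb T)$, $r>0$, and suppose that $(\Gamma_\varepsilon,K_\varepsilon,h_\varepsilon,\sigma_\varepsilon)\to(\Gamma,K,h,\sigma)$ along a sequence $\varepsilon\to0$. Then the solutions of the mollified equations with these coefficients and the counter-terms $\Upsilon_{\Gamma_\varepsilon,\sigma_\varepsilon}[C_\varepsilon]$ converge. The limit $U(\Gamma,K,h,\sigma)$, called the BPHZ solution, depends only on $u_0$, the noise and the limiting coefficients, and is continuous in the coefficients.*

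Choose a complement $\mathcal W$ of $\langle\mathfrak V\rangle$ in $\mathcal S$ that is graded by the number of white vertices. Write $C_\varepsilon=V_\varepsilon+W_\varepsilon$ with $V_\varepsilon\in\langle\mathfrak V\rangle$ and $W_\varepsilon\in\mathcal W$.

For white noise, the next statement is part of [BGHZ, Prop. 3.9]. We include a proof for general noises, borrowing from [BGHZ] the idea of scaling the noise down.

**Proposition 4.2.** *The elements $W_\varepsilon$ converge as $\varepsilon\to0$.*

*Proof.* Take $d$ and $m$ as in Theorem 1.1, so that $\mathcal W\cap\mathcal S_{\rm geo}=0$. Take $K=0$, which we omit from the notation, and a constant initial value $z$. Then $U(\Gamma,h,0)$ is the integral curve of $h$ starting at $z$.

Let $\delta_\alpha$ multiply a tree with $k$ white vertices by $\alpha^k$, so that $\Upsilon_{\Gamma,\alpha\sigma}=\Upsilon_{\Gamma,\sigma}\circ\delta_\alpha$. Given $\Gamma,\sigma,\varphi$, denote transformed coefficients by a bar, and start the barred equations at $\varphi(z)$. Set

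$$\Delta[\tau]=\varphi\cdot\Upsilon_{\Gamma,\sigma}[\tau]-\Upsilon_{\bar\Gamma,\bar\sigma}[\tau].$$

By the classical chain rule, $\varphi$ maps the renormalised mollified equation with coefficients $(\Gamma,h,\alpha\sigma)$ to the one with coefficients $(\bar\Gamma,\bar h+\Delta[\delta_\alpha W_\varepsilon],\alpha\bar\sigma)$. Suppose that $\alpha_\varepsilon\to\alpha$ and $\delta_{\alpha_\varepsilon}W_\varepsilon\to Z$ along a sequence. Theorem 4.1 then gives, almost surely,

$$\varphi\circ U(\Gamma,h,\alpha\sigma)=U\big(\bar\Gamma,\bar h+\Delta[Z],\alpha\bar\sigma\big).\tag{4.1}$$

*Boundedness.* Use a Euclidean norm for which the grading is orthogonal. If $|W_\varepsilon|\to\infty$ along a sequence, choose $\alpha_\varepsilon\in(0,1)$ with $|\delta_{\alpha_\varepsilon}W_\varepsilon|=1$. Then $\alpha_\varepsilon^n|W_\varepsilon|\le1$, so $\alpha_\varepsilon\to0$. Along a subsequence, $\delta_{\alpha_\varepsilon}W_\varepsilon$ tends to a unit vector $Z\in\mathcal W$.

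Equation (4.1) with $\alpha=0$ and $h=0$ gives $\Delta[Z](\varphi(z))=0$. This holds for all $z,\Gamma,\sigma,\varphi$, so $Z\in\mathcal S_{\rm geo}$, a contradiction.

*Uniqueness of the limit point.* Suppose that $W\neq W'$ are two limit points. Let $Z\in\mathcal W$ be the non-zero homogeneous component of $W-W'$ of lowest degree $k$.

Apply (4.1) with fixed $\alpha$ to both limit points. Since $\bar h$ is arbitrary, the map $f\mapsto U(\bar\Gamma,f,\alpha\bar\sigma)$ has period $\Delta[\delta_\alpha(W-W')]$. Take $\alpha=1/j$ with $j$ a positive integer, and add this period $j^k$ times to $f=0$. As $j\to\infty$, we have $j^k\delta_{1/j}(W-W')\to Z$. Continuity of $U$ gives

$$U(\bar\Gamma,0,0)=U(\bar\Gamma,\Delta[Z],0).$$

As before, this forces $Z\in\mathcal S_{\rm geo}$, a contradiction. ∎

*Proof of Theorem 1.2.* Let $W=\lim W_\varepsilon$. The equation with drift $h+\Upsilon_{\Gamma,\sigma}[V_\varepsilon]$ is the equation of Theorem 4.1 with $h_\varepsilon=h-\Upsilon_{\Gamma,\sigma}[W_\varepsilon]$. Its solutions therefore converge to $U(\Gamma,K,h-\Upsilon_{\Gamma,\sigma}[W],\sigma)$.

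Since $V_\varepsilon\in\langle\mathfrak V\rangle$, the counter-term satisfies (2.3) in every dimension and for every diffeomorphism $\varphi$. Hence, if $u_\varepsilon$ solves this equation, then $\varphi\circ u_\varepsilon$ solves the equation with the same $V_\varepsilon$ and the transformed coefficients, where $K$ transforms as a $(1,1)$-tensor. ∎
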